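\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{geometry}
\usepackage{tikz-cd}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notations}[theorem]{Notations}
\newtheorem{setting}[theorem]{Setting}

\newcommand{\D}{\mathcal{D}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\thick}{\operatorname{thick}}
\newcommand{\Loc}{\operatorname{Loc}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\lten}{\otimes^{\mathbf{L}}}
\newcommand{\recol}[3]{\begin{tikzcd}[ampersand replacement=\&]
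#1 \arrow[r] \& #2 \arrow[l, shift left=0.75ex] \arrow[l, shift right=0.75ex] \arrow[r] \& #3 \arrow[l, shift left=0.75ex] \arrow[l, shift right=0.75ex]
\end{tikzcd}}

\begin{document}

\title[]{Localizing graded gentle algebras at a band object: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bodin showed that the localization of the derived category of a graded gentle algebra at a spherical band object is the derived category of an explicit graded algebra, and that it fits into a recollement. We give a short proof of this theorem and of its version for graded pinched gentle algebras.

The localized algebra arises from the original one by enlarging a Kronecker subalgebra to a ring of $2\times 2$ polynomial matrices, and filtering these by degree produces copies of the band object. This observation replaces the DG quotient and the spectral sequence of the original proof. It also shows that the Kronecker pair need not be acyclic.
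\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{\textbf{Introduction}}

\subsection{Context}

In this paper we give a new proof of a theorem of Bodin \cite{Bod24}, which computes the quotient of the derived category of a graded gentle algebra by the spherical object attached to a simple closed curve.

Graded gentle algebras are encoded by dissections of graded marked surfaces, and curves on the surface give objects of their derived categories \cite{HKK17,LP20,OPS18}. Localizations at arcs are described in \cite{HKK17,CJS23}. For a simple closed curve, Bodin first changes the dissection so that the corresponding object becomes the cone $B$ of $\omega=\alpha+\mu\beta$, where $\alpha,\beta$ are parallel arrows of a gentle algebra $\Lambda$. The theorem then says that killing $B$ amounts to inverting $\omega$ in $\Lambda$, and that the result sits in a recollement
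\[
\recol{\D(\Lambda[\omega^{-1}])}{\D(\Lambda)}{\D(K[x]/(x^2)).}
\]

The only earlier proof known to us is that of \cite{Bod24}. It forms Drinfeld's DG quotient \cite{Dri04} and shows that it is formal. To this end it sets up a spectral sequence on each morphism complex, computes the first page from bases of paths, and reaches the second page by means of an explicit contracting homotopy.

Our proof takes place in the algebra itself. Write $\Lambda=H\oplus J$, where $H$ is the Kronecker algebra on $\alpha,\beta$ and $J$ is spanned by the remaining paths. The gentle relations say that $\omega$ \emph{already acts invertibly on $J$}. Inverting $\omega$ therefore changes only $H$:
\[
\Lambda[\omega^{-1}]=M_2(K[t])\oplus J .
\]
Filtering by the degree in $t$ shows that $\Lambda[\omega^{-1}]/\Lambda$ is built from shifts of $B$, and the recollement follows in a few lines. For perfect derived categories, general principles give an equivalence only up to direct summands. This point is not treated separately in \cite{Bod24}, and we settle it using the central element $t^2-t$. The change of dissection is obtained by a surgery along the curve.

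The statements and definitions are Bodin's. So are the shape of the adapted dissection, the use of the Poincar\'e--Hopf formula in finding it, and the change of generators in Lemma~\ref{Lem. pinching}. The link between universal localizations \cite{Sch85}, Verdier quotients and recollements is due to Neeman and Ranicki \cite{NR04}; see also \cite{AKL11}. Filtering the cokernel of a universal localization by the modules being killed is a familiar technique for hereditary and canonical algebras \cite{CB91,AS11,AK17}. We do not rely on the results of these papers, nor on those of \cite{Bod24}. Our contribution is the decomposition of $\Lambda[\omega^{-1}]$ above and the proof drawn from it.

The remainder of this section contains the definitions and statements. Section~\ref{Sec. derived} records the two general results on compact objects that we use. Section~\ref{Sec. diss} recalls the surface model and constructs the dissection. Section~\ref{Sec. algebra} describes $\Lambda[\omega^{-1}]$, and Section~\ref{Sec. proof} deduces the theorems.

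\subsection{Definitions and main results}

We begin with the gentle case.

\vspace{1mm}

\textbf{Conventions:} The ground field $K$ is arbitrary and quivers are finite. In a product $ba$ of arrows, $a$ is traversed first. Modules are right modules, and $P_i=e_i\Lambda$. A $\mathbb{Z}$-graded algebra is regarded as a DG algebra with zero differential. Its derived category is $\D(\Lambda)$, and $\per(\Lambda)$ is the thick subcategory generated by $\Lambda$. No algebra is assumed to be finite-dimensional.

\begin{definition}\label{Def. gentle}
Let $\Lambda=KQ/\langle I\rangle$ be graded by assigning degrees to the arrows.
\begin{enumerate}
\item[$\bullet$] We call $\Lambda$ \textit{gentle} if the following hold. At most two arrows start, and at most two arrows end, at any vertex. The set $I$ consists of paths of length two. For each arrow $a$, at most one length-two path of the form $ba$ lies in $I$ and at most one lies outside $I$, and likewise for paths of the form $ab$.

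\item[$\bullet$] A \textit{graded Kronecker} in a gentle algebra is a pair of distinct arrows $\alpha,\beta\colon 1\to 2$ of equal degree $d$, with $1\neq 2$. It is \textit{acyclic} if neither arrow lies on an oriented cycle all of whose powers avoid the relations. Gentleness lets us name the arrows into $1$ as $\alpha^-,\beta^-$, and the arrows out of $2$ as $\alpha^+,\beta^+$, in such a way that the relations involving $\alpha$ or $\beta$ are
\begin{equation}\label{Eq. four}
\alpha^+\beta,\qquad \beta\alpha^-,\qquad \beta^+\alpha,\qquad \alpha\beta^-.
\end{equation}
A missing arrow is read as $0$. An arrow from $2$ to $1$ carries two names.

\item[$\bullet$] Let $\mu\in K^*$ and $\omega=\alpha+\mu\beta$. The \textit{localization} $\Lambda[\omega^{-1}]$ has one more arrow $\delta\colon 2\to 1$, of degree $-d$, subject to $\delta\omega=e_1$ and $\omega\delta=e_2$.

\item[$\bullet$] The \textit{band objects supported by $(\alpha,\beta)$ with parameter $\mu$} are the objects isomorphic to shifts of $\Cone(\omega\colon P_1\to P_2[d])$.

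\item[$\bullet$] To form the \textit{pinching} $\Lambda_{(\alpha,\beta)}$, delete $\alpha$ and $\beta$, identify the vertex $2$ with $1$, attach there a loop $\gamma$ of degree $0$, and raise the degrees of $\alpha^+$ and $\beta^+$ by $d$. Then replace the relations \eqref{Eq. four} by
\begin{equation}\label{Eq. pinched}
\alpha^+\beta^-,\quad \beta^+\alpha^-,\quad \alpha^+(\gamma-e_1),\quad (\gamma-e_1)\alpha^-,\quad \beta^+(\gamma+e_1),\quad (\gamma+e_1)\beta^-.
\end{equation}
\end{enumerate}
\end{definition}

The following is \cite{Bod24}(Theorem 1.3). The geometric terms are recalled in Section~\ref{Sec. diss}.

\begin{theorem}\label{Th. gentle}
Let $\Lambda'$ be the graded gentle algebra of a graded admissible dissection of a marked surface $S$. Let $c$ be a simple closed curve of winding number zero that encloses no subsurface containing only punctures, and let $B_c$ be a band object of $c$ at the base of a tube.
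\begin{enumerate}
\item[(1)] For some graded gentle algebra $\Lambda$, there is an equivalence $\per(\Lambda')\simeq\per(\Lambda)$ taking $B_c$ to a band object supported by an acyclic graded Kronecker $(\alpha,\beta)$. Let $\mu$ be its parameter and $\omega=\alpha+\mu\beta$.
\item[(2)] With $x$ in degree $1$, there is a recollement
\[
\recol{\D(\Lambda[\omega^{-1}])}{\D(\Lambda)}{\D(K[x]/(x^2)).}
\]
\item[(3)] The Verdier quotient $\per(\Lambda')/\thick(B_c)$ is equivalent to $\per(\Lambda[\omega^{-1}])$.
\end{enumerate}
When $\operatorname{char}K\neq 2$, statements \emph{(2)} and \emph{(3)} also hold with $\Lambda_{(\alpha,\beta)}$ in place of $\Lambda[\omega^{-1}]$.
\end{theorem}

\begin{remark}\label{Rem. hyp}
The hypotheses have the same meaning as in \cite{Bod24}(Section 4.1). The condition on $c$ says that each component of $S\setminus c$ containing a puncture also contains a component of $\partial S$. The condition on $B_c$ says that its local system has rank one.
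\end{remark}

\subsection{Graded pinched gentle algebras}

To allow repeated pinching, Bodin works with a larger class of algebras.

\begin{definition}\label{Def. pinched}
Take a graded gentle algebra and a set of its vertices, called \textit{pinched}. At each pinched vertex $v$, name the incoming arrows $\alpha_v^-,\beta_v^-$ and the outgoing arrows $\alpha_v^+,\beta_v^+$ so that $\alpha_v^+\beta_v^-$ and $\beta_v^+\alpha_v^-$ are relations, missing arrows being $0$. Attach a loop $\gamma_v$ of degree $0$ and add the relations
\[
\alpha_v^+(\gamma_v-e_v),\qquad (\gamma_v-e_v)\alpha_v^-,\qquad \beta_v^+(\gamma_v+e_v),\qquad (\gamma_v+e_v)\beta_v^-.
\]
The result is a \textit{graded pinched gentle algebra}. Its \textit{graded Kroneckers} are those of the gentle algebra with neither endpoint pinched. Localization, band objects and pinching are then defined as in Definition~\ref{Def. gentle}.
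\end{definition}

For an acyclic Kronecker, the next statement is \cite{Bod24}(Theorems 1.10 and 1.11).

\begin{theorem}\label{Th. pinched}
Let $(\alpha,\beta)$ be any graded Kronecker of a graded pinched gentle algebra $\Lambda$. Let $B$ be a band object supported by it, with parameter $\mu$, and let $\omega=\alpha+\mu\beta$.
\begin{enumerate}
\item[(a)] With $x$ in degree $1$, there is a recollement
\[
\recol{\D(\Lambda[\omega^{-1}])}{\D(\Lambda)}{\D(K[x]/(x^2)).}
\]
\item[(b)] Extension of scalars induces an equivalence $\per(\Lambda)/\thick(B)\simeq\per(\Lambda[\omega^{-1}])$.
\item[(c)] If $\operatorname{char}K\neq 2$, then $\D(\Lambda[\omega^{-1}])\simeq\D(\Lambda_{(\alpha,\beta)})$ and $\per(\Lambda[\omega^{-1}])\simeq\per(\Lambda_{(\alpha,\beta)})$.
\end{enumerate}
\end{theorem}

\begin{example}
Add to the Kronecker quiver an arrow $a\colon 2\to 1$ with $a\beta=\beta a=0$, so that $a=\alpha^+=\alpha^-$. The pair $(\alpha,\beta)$ is not acyclic. Its pinching is the node $K[a,y]/(ay)$, where $y=\gamma-e_1$.
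\end{example}

\section{\textbf{Recollections on derived categories}}\label{Sec. derived}

\begin{notations}
Let $A$ be a DG algebra and $B\in\D(A)$. We write $\Hom^*(B,X)=\bigoplus_n\Hom_{\D(A)}(B,X[n])$ and $B^\perp=\{X \mid \Hom^*(B,X)=0\}$. The smallest triangulated subcategory containing $B$ and closed under direct sums is $\Loc(B)$. Thus $\Loc(A)=\D(A)$ and $\Loc(B)\cap B^\perp=0$.

If a module $N$ is the union of submodules $N_1\subset N_2\subset\cdots$ lying in $\Loc(B)$, then $N\in\Loc(B)$, by the telescope sequence $0\to\bigoplus N_n\to\bigoplus N_n\to N\to 0$.
\end{notations}

\begin{theorem}\label{Th. compact}
Let $B$ be a compact, homotopically projective DG $A$-module, and let $E$ be its DG endomorphism algebra.
\begin{enumerate}
\item[(i)] \cite{Jor06}(Section 3) The inclusion of $B^\perp$ and the functor $\mathbf{R}\!\Hom_A(B,-)$ are the middle row of a recollement
\[
\recol{B^\perp}{\D(A)}{\D(E).}
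\]
\item[(ii)] \cite{Nee92}(Theorem 2.1) The functor $\per(A)/\thick(B)\to\D(A)/\Loc(B)$ is fully faithful.
\end{enumerate}
\end{theorem}

\section{\textbf{Admissible dissections}}\label{Sec. diss}

This section is needed only for Theorem~\ref{Th. gentle}~(1).

\subsection{The surface model}

A \textit{marked surface} is a compact oriented surface $S$ with finitely many marked points of two colours, $\circ$ and $\bullet$. Each boundary component carries marked points, with alternating colours. Interior marked points are called \textit{punctures}. An \textit{admissible dissection} $\Delta$ is a set of non-crossing arcs between $\circ$-points that cuts $S$ into polygons, each containing exactly one $\bullet$-point. A connected marked surface with non-empty boundary always has one: cut it into a disc with all $\circ$-points on its boundary, then separate the $\bullet$-points by further arcs. For a disc with only two marked points, the dissection is empty.

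The gentle algebra $\Lambda_\Delta$ has the arcs as vertices, and the angles between consecutive arcs at $\circ$-points as arrows. Its non-zero paths of positive length are the sequences of consecutive angles around one $\circ$-point. Hence an oriented cycle whose powers avoid the relations consists of angles at a $\circ$-puncture. A grading of $\Lambda_\Delta$ determines a line field on $S$ minus its punctures. This line field defines winding numbers, and it grades the algebra of any other admissible dissection, once gradings of the arcs are chosen.

A closed curve of winding number zero, with a grading and a rank one local system, defines a \textit{band object}. One writes the curve as a reduced cyclic concatenation of arcs of $\Delta$. The object is the twisted complex with one shifted projective for each arc in the concatenation, and with non-zero multiples of the connecting angles as differential. We use only the following case. If the curve is the concatenation of two arcs $a,a'$ along two arrows $\alpha,\beta\colon a\to a'$, then its winding number is $\pm(|\alpha|-|\beta|)$, and when this vanishes its band objects are those supported by $(\alpha,\beta)$.

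\begin{theorem}\label{Th. HKK} \cite{HKK17}(Proposition 3.2, Theorem 4.3), \cite{LP20}(Theorem 3.2.2)
Let $\Delta$ and $\Delta'$ be admissible dissections of $S$, graded by the same line field. There is an equivalence $\per(\Lambda_{\Delta'})\simeq\per(\Lambda_{\Delta})$ taking the band objects of each closed curve to band objects of the same curve.
\end{theorem}

\begin{remark}
These references treat surfaces without $\bullet$-punctures, where both sides are the partially wrapped Fukaya category. The general case reduces to this one in a standard way (compare \cite{OZ22}(Section 3)). Replace each $\bullet$-puncture by a boundary circle with one point of each colour, and complete $\Delta$ by one arc at each new $\circ$-point. Then $\per(\Lambda_\Delta)$ is the thick subcategory generated by $\Delta$ in the Fukaya category of the new surface. Every arc of $\Delta'$ is a concatenation of arcs of $\Delta$, hence a twisted complex on them, and conversely. So $\Delta$ and $\Delta'$ generate the same subcategory.
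\end{remark}

\subsection{An adapted dissection}

\begin{proposition}\label{Prop. diss}
Let $c$ be as in Theorem~\ref{Th. gentle}. There is an admissible dissection $\Delta$ of $S$ in which $c$ is the concatenation of two arcs along the arrows of an acyclic graded Kronecker.
\end{proposition}

\textit{Proof:} We may assume that $S$ is connected. Remove a thin annulus around $c$, and cap the two resulting circles with discs $D_+$ and $D_-$. Call the new marked surface $\overline{S}$.

Every component of $\overline{S}$ has non-empty boundary. Otherwise, by Remark~\ref{Rem. hyp}, $c$ would bound a subsurface without marked points, of some genus $g$. The Poincar\'e--Hopf formula (\cite{LP20}(Remark 1.2.5)) would then give $c$ the winding number $\pm(2-4g)\neq 0$.

So $\overline{S}$ has an admissible dissection $\overline{\Delta}$. For each sign, choose a $\circ$-point $p_\pm$ on the boundary of the component containing $D_\pm$, and draw a small monogon $N_\pm$ with tip $p_\pm$ inside a polygon of $\overline{\Delta}$. We take the monogons free of $\bullet$-points and disjoint, except that $p_+=p_-$ is allowed. After moving $\overline{\Delta}$ and the monogons by an isotopy, we may assume that $D_\pm$ lies in the interior of $N_\pm$.

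Now undo the surgery. The loops $\partial N_+$ and $\partial N_-$ bound an annulus in $S$ with core $c$. Cut this annulus into two triangles by arcs $a,a'$ joining $p_+$ to $p_-$:
\begin{center}
\begin{tikzpicture}[scale=1.05]
\draw[dashed] (0,2)--(3,2) node[midway,above]{$\partial N_+$};
\draw[dashed] (0,0)--(3,0) node[midway,below]{$\partial N_-$};
\draw[thick] (0,0)--(0,2) (3,0)--(3,2) (0,0)--(3,2);
\draw[blue] (0,1)--(3,1);
\node[blue] at (0.7,1.17) {$c$};
\node[left] at (0,1.3) {$a$};
\node[right] at (3,0.7) {$a$};
\node at (1.85,1.5) {$a'$};
\draw[->] (0,0.5) arc (90:34:0.5);
\draw[->] (3,1.5) arc (270:214:0.5);
\node at (0.35,0.68) {$\alpha$};
\node at (2.65,1.3) {$\beta$};
\foreach \p in {(0,0),(3,0),(0,2),(3,2)} \draw[fill=white] \p circle (2pt);
\node[left] at (0,0) {$p_-$}; \node[right] at (3,0) {$p_-$};
\node[left] at (0,2) {$p_+$}; \node[right] at (3,2) {$p_+$};
\end{tikzpicture}
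\end{center}
Put $\Delta=\overline{\Delta}\cup\{a,a'\}$. The polygons of $\Delta$ are those of $\overline{\Delta}$, with each $N_\pm$ removed and a triangle glued along $\partial N_\pm$ in its place. Each is still a polygon with exactly one $\bullet$-point, so $\Delta$ is admissible.

The two angles $\alpha,\beta$ in the figure are arrows from $a$ to $a'$, and $c$ is the concatenation of $a$ and $a'$ along them. They have equal degrees because $c$ has winding number zero. The pair is acyclic because $p_+$ and $p_-$ lie on $\partial S$.
\hfill $\square$

\section{\textbf{The localized algebra}}\label{Sec. algebra}

\begin{setting}
Let $\Lambda=KQ/\langle I\rangle$ be a graded pinched gentle algebra with a graded Kronecker $\alpha,\beta\colon 1\to 2$ of degree $d$. Fix $\mu\in K^*$ and put
\[
\omega=\alpha+\mu\beta,\qquad L=\Lambda[\omega^{-1}],\qquad B=\Cone(\omega\colon P_1\to P_2[d]).
\]
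Let $J$ be the ideal of $\Lambda$ spanned by all paths other than $e_1,e_2,\alpha,\beta$. None of these four paths occurs as a term of a relation. Hence $\Lambda=H\oplus J$, where $H$ is the Kronecker algebra with basis $e_1,e_2,\omega,\alpha$.
\end{setting}

\subsection{A decomposition}

\begin{lemma}\label{Lem. J}
Left multiplication by $\omega$ is a bijection $e_1J\to e_2J$. Moreover $e_1J=U\oplus V$, where $\alpha$ acts as $\omega$ on $U$ and as $0$ on $V$. The symmetric statements hold for right multiplication $Je_2\to Je_1$.
\end{lemma}

\textit{Proof:} Put $U=\alpha^-\Lambda$ and $V=\beta^-\Lambda$, so that $e_1J=U+V$. Since the vertex $1$ is not pinched, every relation ending at $1$ lies in $\alpha^-KQ$ or in $\beta^-KQ$. Hence $e_1\langle I\rangle$ is spanned by elements of these two subspaces, and the sum $U+V$ is direct.

The only arrows ending at $2$ are $\alpha,\beta$, and the only relations ending at $2$ are $\alpha\beta^-,\beta\alpha^-$. Therefore
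\[
e_2\langle I\rangle=\alpha\big(e_1\langle I\rangle+\beta^-KQ\big)\oplus\beta\big(e_1\langle I\rangle+\alpha^-KQ\big).
\]
Thus $\alpha\Lambda\cap\beta\Lambda=0$, and left multiplication by $\alpha$ and by $\beta$ on $e_1\Lambda$ have kernels $V$ and $U$ respectively. As $e_2J=\alpha J+\beta J$, we get $e_2J=\alpha U\oplus\beta V$, and $\omega$ is the direct sum of the bijections $\alpha\colon U\to\alpha U$ and $\mu\beta\colon V\to\beta V$. For right multiplication, apply this to the opposite algebra.
\hfill $\square$

\vspace{2mm}

In $R=H[\omega^{-1}]$, the elements $e_1,e_2,\omega,\delta$ are the matrix units $E_{11},E_{22},E_{21},E_{12}$, and the remaining generator $\delta\alpha$ of $e_1Re_1$ satisfies no relation. So $R=M_2(K[t])$, where $t=\delta\alpha+\alpha\delta$ is a scalar matrix of degree $0$ and $\alpha=t\omega$.

\begin{proposition}\label{Prop. L}
We have $L=R\oplus J$, with $J$ an ideal. Every multiple of $t^2-t$ in $K[t]$ annihilates $J$ on both sides, and so is central in $L$.
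\end{proposition}

\textit{Proof:} Let $\delta$ act on $J$ from the left as the inverse of $\omega\colon e_1J\to e_2J$, and as zero on $(1-e_2)J$. Define its right action symmetrically. These rules satisfy the defining relations of $R$, so they extend the two actions of $H$ on $J$ to actions of $R$.

Left multiplication by $\omega$ commutes with all right multiplications, hence so does its inverse, and the same holds with the sides exchanged. Moreover $(y\delta)z=y(\delta z)$ for $y\in Je_1$ and $z\in e_2J$: writing $y=y'\omega$ and $z=\omega z'$, both sides equal $y'\omega z'$. So $R\oplus J$ is an associative graded algebra. It contains $\Lambda$ and an inverse $\delta$ of $\omega$, which gives a homomorphism $L\to R\oplus J$. The evident linear map $R\oplus J\to L$ is also a homomorphism, because $\delta(\omega z')=z'$ and $(y'\omega)\delta=y'$ hold in $L$. The two maps fix the generators, so they are mutually inverse.

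By Lemma~\ref{Lem. J}, $t$ acts on $e_1J$ from the left as the projection onto $U$. Since $t$ commutes with $\omega$, it also acts as a projection on $e_2J$, and it kills $e_iJ$ for $i\neq 1,2$. Hence $(t^2-t)J=0$. Symmetrically, $J(t^2-t)=0$.
\hfill $\square$

\subsection{The filtration by degree}

Proposition~\ref{Prop. L} gives $e_iL=P_i$ for $i\neq 1,2$, and left multiplication by $\delta$ gives $e_2L[d]\cong e_1L$. It remains to understand $e_1L=e_1J\oplus K[t]e_1\oplus K[t]\delta$ as a $\Lambda$-module. For $n\geq 0$, put
\[
F_n=e_1J\ \oplus\ \bigoplus_{0\leq i\leq n}Kt^ie_1\ \oplus\ \bigoplus_{0\leq i<n}Kt^i\delta .
\]
These are $\Lambda$-submodules, since $\delta\omega=e_1$, $\delta\alpha=te_1$ and $e_1LJ\subset e_1J$. Their union is $e_1L$, and $F_0=P_1$, $F_1=\delta P_2$.

\begin{lemma}\label{Lem. filtration}
For all $n\geq 1$, we have $F_n/F_{n-1}\cong B$ in $\D(\Lambda)$. Moreover, left multiplication by a non-zero polynomial $f\in K[t]$ of degree $m$ induces a bijection $e_1L/F_0\to e_1L/F_m$.
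\end{lemma}

\textit{Proof:} The isomorphism $\delta\colon P_2[d]\to F_1$ turns the map $\omega\colon P_1\to P_2[d]$ into the inclusion $F_0\subset F_1$. So there is a quasi-isomorphism $p\colon B\to F_1/F_0$.

For $n\geq 1$, the quotient $F_n/F_{n-1}$ has the basis $t^{n-1}\delta,\ t^ne_1$. Left multiplication by $f$ therefore induces an isomorphism of $\Lambda$-modules $F_n/F_{n-1}\to F_{n+m}/F_{n+m-1}$. Both claims follow.
\hfill $\square$

\begin{lemma}\label{Lem. End}
The DG endomorphism algebra of $B$ is quasi-isomorphic to $K[x]/(x^2)$, with $|x|=1$.
\end{lemma}

\textit{Proof:} We have $B=P_2[d]\oplus P_1[1]$, with differential $\left(\begin{smallmatrix}0&\omega\\0&0\end{smallmatrix}\right)$. The endomorphism $x=\left(\begin{smallmatrix}0&\alpha\\0&0\end{smallmatrix}\right)$ is closed, has degree $1$ and squares to zero. It defines a morphism of DG algebras $K[x]/(x^2)\to\End_\Lambda(B)$.

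Let $N=F_1/F_0$. Composition with $p$ is a quasi-isomorphism from $\End_\Lambda(B)$ to $\Hom_\Lambda(B,N)=Ne_2\oplus Ne_1$. The latter complex has the basis $p,\ px$, corresponding to $\delta$ and $\delta\alpha=te_1$. Both elements are closed, so $1,x$ is a basis of $H^*\End_\Lambda(B)$.
\hfill $\square$

\subsection{Comparison with the pinching}

Let $\Gamma$ be defined like $\Lambda_{(\alpha,\beta)}$, except that the new loop is called $u$ and that \eqref{Eq. pinched} is replaced by
\begin{equation}\label{Eq. Gamma}
\alpha^+(e_1-u),\qquad (e_1-u)\alpha^-,\qquad \beta^+u,\qquad u\beta^-.
\end{equation}

\begin{lemma}\label{Lem. pinching}
Let $e=1-e_2$. Then $eLe\cong\Gamma$ as graded algebras. If $\operatorname{char}K\neq 2$, then also $\Gamma\cong\Lambda_{(\alpha,\beta)}$.
\end{lemma}

\textit{Proof:} We identify the vertices $1$ and $2$ along $\omega$. Consider the two substitutions
\[
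\pi\colon\ e_2,\delta\mapsto e_1,\quad \alpha\mapsto u,\quad \beta\mapsto\mu^{-1}(e_1-u),
\qquad\quad
\iota\colon\ u\mapsto\delta\alpha,\quad \alpha^+\mapsto\alpha^+\omega,\quad \beta^+\mapsto\beta^+\omega,
\]
which fix all other vertices and arrows. The first takes the relations \eqref{Eq. four} to non-zero multiples of \eqref{Eq. Gamma}, keeps the other relations in $I$, and kills $\delta\omega-e_1$ and $\omega\delta-e_2$. So it defines a homomorphism $\pi\colon eLe\to\Gamma$.

Put $w_2=\omega$, $w_2^{-1}=\delta$, and $w_i=w_i^{-1}=e_i$ for $i\neq 2$. Checking on arrows shows that $\iota\pi(q)=w_j^{-1}qw_i$ in $L$, for every path $q$ from $i$ to $j$. Hence $\iota$ kills the relations of $\Gamma$, and $\iota\pi$ is the identity of $eLe$. Finally $\iota$ preserves degrees, and $\pi\iota$ fixes the generators of $\Gamma$.

If $2$ is invertible, take $\gamma=2u-e_1$ as a generator in place of $u$. Then \eqref{Eq. Gamma} becomes the last four relations of \eqref{Eq. pinched}. The first two follow from these, since $\alpha^+\beta^-=\alpha^+u\beta^-=0$ and $\beta^+\alpha^-=\beta^+u\alpha^-=0$.
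\hfill $\square$

\section{\textbf{Proof of the main results}}\label{Sec. proof}

Let $T=-\lten_\Lambda L\colon\D(\Lambda)\to\D(L)$. Its right adjoint is the restriction functor $\rho$.

\begin{proposition}\label{Prop. restriction}
The functor $\rho$ is fully faithful with essential image $B^\perp$, and $T$ induces an equivalence $\D(\Lambda)/\Loc(B)\simeq\D(L)$.
\end{proposition}

\textit{Proof:} As a right $\Lambda$-module, $L/\Lambda\cong (e_1L/F_0)\oplus(e_1L/F_1)[-d]$. This lies in $\Loc(B)$ by Lemma~\ref{Lem. filtration}. Since $\D(\Lambda)=\Loc(\Lambda)$, the cone $X\lten_\Lambda(L/\Lambda)$ of the unit $\eta_X\colon X\to\rho TX$ lies in $\Loc(B)$ for every $X$.

On the other hand $TB=0$, because $\omega$ is invertible in $L$. Hence $T$ kills $\Loc(B)$ and, by adjunction, $\rho$ takes values in $B^\perp$.

For $X\in B^\perp$, the cone of $\eta_X$ now lies in $\Loc(B)\cap B^\perp=0$. So $\eta_X$ is invertible, and the essential image of $\rho$ is $B^\perp$. Taking $X=\rho Y$ and using that $\rho$ reflects isomorphisms, we see that the counit $T\rho Y\to Y$ is invertible. Thus $\rho$ is fully faithful, and $T$ is the quotient functor by its kernel. Finally, if $TX=0$ then $X[1]\cong\Cone(\eta_X)\in\Loc(B)$.
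\hfill $\square$

\vspace{2mm}

By Theorem~\ref{Th. compact}~(ii), the induced functor $\per(\Lambda)/\thick(B)\to\per(L)$ is fully faithful. Its essential image $\mathcal{I}$ is therefore a triangulated subcategory. Whether such an image is closed under direct summands is in general a question of $K$-theory \cite{Tho97,Sch06}. Here it can be answered directly.

\begin{proposition}\label{Prop. lifting}
We have $\mathcal{I}=\per(L)$.
\end{proposition}

\textit{Proof:} Let $Z$ be the set of non-zero multiples of $t^2-t$ in $K[t]$. It is closed under products, and its elements are central in $L$ and of degree $0$. Each $f\in Z$ thus defines a natural endomorphism $f_Y$ of every DG $L$-module $Y$. We say \textit{torsion} when every element is killed by some $f\in Z$.

Consider the cohomological functor $W(X)=H^*(X)e_1\otimes_{K[t]}K(t)$ on $\D(L)$. By Proposition~\ref{Prop. L}, $W(e_1L)=K(t)$ and $W(L)=K(t)^2$. So $W(X)$ is finite-dimensional over $K(t)$ for every $X\in\per(L)$. Given such an $X$, choose homogeneous classes in $H^*(X)e_1$ that form a basis of $W(X)$. They define a map $P\to X$, from a finite sum $P$ of shifts of $e_1L$, whose cone $C$ has $W(C)=0$. Since $P\in\mathcal{I}$, it suffices to show that $C\in\mathcal{I}$.

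The space $H^*(C)e_1$ is torsion. So is $H^*(C)e_2$, as $\omega$ is invertible, and $Z$ kills $H^*(C)e_i$ for all other $i$. The objects $Y$ for which $\Hom^*(Y,C)$ is torsion thus form a thick subcategory containing $L$, hence containing $C$. Consequently $f_C=0$ in $\D(L)$ for some $f\in Z$, and $C$ is a direct summand of $\Cone(f_C)$.

Now $Y\mapsto\Cone(f_Y)$ is a triangle functor, so the $Y$ for which $\Cone(f_Y)$ is perfect \emph{over $\Lambda$} form a thick subcategory. It contains $e_iL=P_i$ for $i\neq 1,2$. It also contains $e_1L\cong e_2L[d]$. Indeed, if $m=\deg f$, then Lemma~\ref{Lem. filtration} shows that $\Cone(f_{e_1L})$ is quasi-isomorphic to $\Cone(f\colon F_0\to F_m)$, and that $F_0$ and $F_m$ are perfect. This subcategory therefore contains $C$. Hence $\rho C\in\per(\Lambda)$, and $C\cong T\rho C\in\mathcal{I}$.
\hfill $\square$

\vspace{2mm}

\textit{Proof of Theorem~\ref{Th. pinched}:} Shifting $B$ changes nothing, so we may take $B=\Cone(\omega)$. In the recollement of Theorem~\ref{Th. compact}~(i), the left term is $\D(L)$ by Proposition~\ref{Prop. restriction}, and the right term is $\D(K[x]/(x^2))$ by Lemma~\ref{Lem. End}. This proves (a). The functor in (b) is fully faithful, as noted above, and essentially surjective by Proposition~\ref{Prop. lifting}.

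For (c), apply Theorem~\ref{Th. compact}~(i) to the $L$-module $eL$. Since $e_2L$ is a shift of $e_1L$, we have $(eL)^\perp=0$, and so $\D(L)\simeq\D(eLe)$. Passing to compact objects gives $\per(L)\simeq\per(eLe)$. Lemma~\ref{Lem. pinching} identifies $eLe$ with $\Lambda_{(\alpha,\beta)}$.
\hfill $\square$

\vspace{2mm}

\textit{Proof of Theorem~\ref{Th. gentle}:} Let $\Delta$ be the dissection of Proposition~\ref{Prop. diss}, and put $\Lambda=\Lambda_\Delta$. The equivalence of Theorem~\ref{Th. HKK} takes $B_c$ to a band object of $c$ over $\Lambda$, that is, to a band object $B$ supported by the acyclic graded Kronecker $(\alpha,\beta)$. This proves (1), and gives $\per(\Lambda')/\thick(B_c)\simeq\per(\Lambda)/\thick(B)$. The remaining statements are Theorem~\ref{Th. pinched} applied to $\Lambda$, with no pinched vertices.
\hfill $\square$

\begin{remark}
The characteristic enters only through the substitution $\gamma=2u-e_1$. With $\Gamma$ in place of $\Lambda_{(\alpha,\beta)}$, both theorems hold in full over every field.
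\end{remark}

\end{document}
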